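# An elementary proof of the five-term relations for wreath Macdonald polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Romero and Wen proved five-term relations for wreath Macdonald polynomials with $r>2$ colors. Their proof uses the wreath Tesler identity, which rests on the representation theory of quantum toroidal algebras. We prove the relations for every $r\ge1$ directly from the definition of the polynomials, using only classical facts about partitions and Schur functions. The two sides of each relation solve the same first-order equation. That equation comes from an eigenoperator whose triangularity follows from a telescoping convexity inequality.

## 1. The theorem

### Notation

Fix $r\ge1$ and let $\mathbb K=\mathbb Q(q,t)$. *Colors* are elements of $\mathbb Z/r$. Let $\Lambda$ be the $\mathbb K$-algebra of symmetric functions in alphabets $X_i$, one for each color. We use plethystic notation, with $\Omega[A]=\sum_n h_n[A]$. Define alphabets $Y_i,W_i,Z_i$ by the invertible substitutions
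$$X_i=Y_i-qY_{i-1}=W_i-t^{-1}W_{i-1},\qquad Y_i=Z_i-tZ_{i+1}.$$

The boxes of a partition $\lambda$ are the pairs $(a,b)\in\mathbb Z_{\ge0}^2$ with $a<\lambda_{b+1}$. Such a box has *weight* $\chi=q^at^b$ and color $b-a$. Let $B_s(\lambda)$ be the sum of the weights of the boxes of color $s$. Write $\lambda\subset_k\mu$ if $\mu$ is obtained from $\lambda$ by adding $k$ boxes of each color.

The *beads* of $\lambda$ form the set $S(\lambda)=\{\lambda_i-i+1:i\ge1\}$. Splitting it into residue classes gives
$$S(\lambda)=\bigsqcup_{j\in\mathbb Z/r}\bigl(rS(\lambda^j)+\gamma_j\bigr),\qquad \gamma_j\equiv-j\pmod r. \tag{1}$$
The partitions $\lambda^j$ form the $r$-quotient of $\lambda$, and the integers $\gamma_j$ encode its $r$-core.

Fix an $r$-core $\alpha$, and let $\lambda,\mu$ range over partitions with this core. Put $\deg\lambda=\sum_j|\lambda^j|$. Then $\lambda$ is obtained from $\alpha$ by adding $\deg\lambda$ ribbons of length $r$, so $\alpha\subset_{\deg\lambda}\lambda$.

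Put $\mathbf s_\lambda[Y]=\prod_j s_{\lambda^j}[Y_j]$. Haiman's *wreath Macdonald polynomial* $H_\lambda$ [H] is defined by
$$\mathbb K H_\lambda=\operatorname{span}\{\mathbf s_\mu[Y]:\mu\ge\lambda\}\ \cap\ \operatorname{span}\{\mathbf s_\mu[W]:\mu\le\lambda\}, \tag{2}$$
where $\le$ is dominance order. A further condition fixes the scalar, but everything below holds for any choice of scalars. The $H_\lambda$ exist and form a basis of $\Lambda$ [BF]. Up to the choice of scalars, this is also reproved in Section 3.

For a color $s$, define operators $\nabla,\Delta,\Delta^*$, diagonal in this basis, whose eigenvalues on $H_\lambda$ are respectively
$$\prod(-\chi),\qquad \prod(1-v\chi),\qquad \prod(1-v\chi^{-1}).$$
The products run over the boxes of $\lambda$ of color $s$. For a color $p$, define:

- $P_p(u)$, multiplication by $\Omega[uZ_p]$;
- $T_p(u)=\sum_n u^nh_n[X_p]^\perp$, the translation $X_p\mapsto X_p+u$.

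All identities are between formal power series in $u,v$.

**Theorem 1 (five-term relations).** *Let $r\ge1$, let $\alpha$ be any $r$-core, and let $p,s$ be any colors. If $(U,\varepsilon)$ is $(P_p,1)$ or $(T_p,-1)$, then*
$$\Delta^{\varepsilon}\,U(u)\,\Delta^{-\varepsilon}=\nabla^{\varepsilon}U(uv)\nabla^{-\varepsilon}\cdot U(u), \tag{3}$$
$$(\Delta^*)^{\varepsilon}\,U(u)\,(\Delta^*)^{-\varepsilon}=U(u)\cdot\nabla^{-\varepsilon}U(uv)\nabla^{\varepsilon}. \tag{4}$$

Rearranging, with $P=P_p$ and $T=T_p$, gives
$$\begin{aligned}
\nabla P(uv)^{-1}\nabla^{-1}&=P(u)\,\Delta\,P(u)^{-1}\Delta^{-1},\\
\nabla^{-1}T(uv)\nabla&=\Delta^{-1}\,T(u)\,\Delta\,T(u)^{-1},\\
\nabla\, T(uv)\nabla^{-1}&=T(u)^{-1}(\Delta^*)^{-1}\,T(u)\,\Delta^*.
\end{aligned}$$
These are the main theorem of Romero and Wen [RW2] and its two dual forms. In their notation, $P_p(u)^{\pm1}=\mathcal P^{(p)}_{\pm u/M^T}$ and $T_p(u)^{\pm1}=\mathcal T^{(p)}_{\pm u}$. For a fixed core, their $\nabla^{(s)},\Delta_v^{(s)},{}^*\Delta_v^{(s)}$ differ from ours by scalar factors, which cancel.

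### Previous work

For $r=1$, the five-term relation is due to Garsia and Mellit [GM], who used it to prove a conjecture of Bergeron and Haiman [BH]. Their proof uses Macdonald's Pieri rule and the Tesler identity [GHT].

For $r>2$, the only proof I know is that of [RW2]. It follows [GM] in bounding the degrees of a commutator in two ways, and it has two substantial inputs:

- the support of the wreath Pieri rules in all degrees ([W], [RW1, Lemma 4.3]);
- the wreath Tesler identity, which is the main theorem of [RW1].

These depend on Wen's realization of the $H_\lambda$ as eigenvectors in a representation of the quantum toroidal algebra [W], and on eigenoperators computed through the shuffle algebra [OSW]. The case $r=2$ is excluded in [RW1, RW2]. In [RW1], the eigenoperator formulas for $r=2$ are stated as an expectation.

### What is new

The proof below uses none of these inputs and includes $r=2$. It has three steps.

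1. Two known constant-term operators are diagonal on the $H_\lambda$. We give a direct proof from (2) in Section 3.
2. These operators give two first-order equations for $U(u)$. Their compatibility forces the support of the Pieri rule in degree one (Lemma 3).
3. Both sides of (3) solve the same first-order equation, and likewise for (4).

The only outside facts used are the core–quotient construction and standard identities for Schur functions [M, Chapter I]. Section 4 deduces the Pieri recursions and tableau formulas. The closed product formula for the degree-one coefficients, a separate result in the appendix of [RW2], is neither used nor reproved.

## 2. Proof of the five-term relations

### 2.1. Two eigenoperators

Take variables $z_i$, one for each color. On scalars and on series in the $z_i$, let $*$ denote inversion of $q$, $t$ and all $z_i$. Put
$$K=\prod_{j\in\mathbb Z/r}\Bigl(\sum_{n\ge0}(qz_{j+1}/z_j)^n+\sum_{n>0}(tz_j/z_{j+1})^n\Bigr).$$
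The coefficient in $K$ of a $z$-monomial of nonzero total degree is $0$. For a monomial of degree zero, it is a sum over one integer with two geometric tails, of ratios $q^r$ and $t^r$. So all coefficients of $K$ and $K^*$ lie in $\mathbb K$.

For a Laurent polynomial $g$ in the $z_i$, define operators on $\Lambda$ by
$$\begin{aligned}
D(g)F&=\operatorname{CT}\Bigl(g\,K\;\Omega\bigl[-\textstyle\sum_i z_iX_i\bigr]\;F[Z_i+1/z_i]\Bigr),\\
D^*(g)F&=\operatorname{CT}\Bigl(g\,K^*\,\Omega\bigl[\textstyle\sum_i z_iX_i\bigr]\;F[Z_i-1/(qtz_i)]\Bigr).
\end{aligned}$$
Here $F$ is written in the alphabets $Z_i$, all of which are shifted, and CT is the constant term in the $z_i$. Up to normalization, these are the operators $\mathbb D,\mathbb D^*$ of [RW1].

Let $\mathsf B_s$ and $\mathsf B_s^*$ be the operators with eigenvalues $B_s(\lambda)$ and $B_s(\lambda)^*$ on $H_\lambda$. Let $Q_s\in\mathbb K$ be the sum of the weights of all boxes of color $s$ in $\mathbb Z_{\ge0}^2$.

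**Proposition 2.** *There is a Laurent monomial $w$ in the $z_i$, depending only on the core, such that for every color $s$,*
$$D(z_sw)=(1-qt)(Q_s-\mathsf B_s),\qquad D^*(z_s^{-1}w^{-1})=(1-qt)^*\,(Q_s^*-\mathsf B_s^*).$$

This is classical for $r=1$ (see [GHT]). For $r>2$ it was obtained from the quantum toroidal algebra [W, OSW, RW1]. We prove it from the definition in Section 3.

### 2.2. First-order equations

Let $U_p$ denote either the family $P_p$, with $\varepsilon=1$, or the family $T_p$, with $\varepsilon=-1$. Write
$$U_p=U_p(u)=1+uE_p+\cdots.$$
The coefficient of $u^n$ has degree $\varepsilon n$. Within one family, all coefficients commute.

Since $\Omega[-x]=1-x$ for a monomial $x$, the definitions give
$$U_p\,D(g)\,U_p^{-1}=D\bigl((1-uz_p^{-\varepsilon})g\bigr),\qquad
U_p^{-1}D^*(g)\,U_p=D^*\bigl((1-\eta uz_p^{-\varepsilon})g\bigr), \tag{5}$$
where $\eta=1$ for $T$ and $\eta=1/(qt)$ for $P$. For $T$, the extra factor comes from translating $\Omega[\mp\sum z_iX_i]$. For $P$, it comes from shifting $Z_p$ in $\Omega[\mp uZ_p]$. This standard computation also appears in [GM, RW1].

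Define commuting derivations on operators by
$$\partial_sA=[\mathsf B_s,A],\qquad \partial_s^*A=[\mathsf B_s^*,A].$$
They multiply the matrix entry of $A$ from $H_\lambda$ to $H_\mu$ by $\beta$ and $\beta^*$ respectively, where $\beta=B_s(\mu)-B_s(\lambda)$. At $q=t=1$ we have $\beta=\deg\mu-\deg\lambda$. Hence **$\partial_s$ and $\partial_s^*$ are injective on homogeneous operators of nonzero degree.**

By Proposition 2 and (5), both $U_p\mathsf B_sU_p^{-1}$ and $U_p^{-1}\mathsf B_s^*U_p$ have degree at most one in $u$. They therefore equal $\mathsf B_s-u\,\partial_sE_p$ and $\mathsf B_s^*+u\,\partial_s^*E_p$. Equivalently,
$$\partial_sU_p=u\,(\partial_sE_p)\,U_p,\qquad \partial_s^*U_p=u\,U_p\,(\partial_s^*E_p). \tag{6}$$

The coefficient of $u$ in (5) also shows that $\partial_sE_p$ and $\partial_s^*E_p$ equal
$$D(z_p^{-\varepsilon}z_sw)\qquad\text{and}\qquad D^*(z_p^{-\varepsilon}z_s^{-1}w^{-1}),$$
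up to scalars independent of $p$ and $s$. So for the family $T$ and all colors $i,p,s$,
$$\partial_sE_p=\partial_pE_s,\qquad \partial_s^*E_s=\partial_i^*E_i. \tag{7}$$
For the family $P$, (7) holds with $\partial$ and $\partial^*$ exchanged.

### 2.3. The support in degree one

**Lemma 3.** *Suppose $H_\mu$ occurs in $E_pH_\lambda$. Then $\lambda\subset_1\mu$ if $\varepsilon=1$, and $\mu\subset_1\lambda$ if $\varepsilon=-1$.*

*Proof.* We first show that $\partial_s\partial_s^*E_p=E_p$. For $r=1$ this is a familiar commutation relation.

For any colors $i,j,k$, use (6) to compute $\partial_j\partial_k^*U_i$ in both orders:
$$u(\partial_j\partial_k^*E_i)U_i+u^2(\partial_jE_i)U_i(\partial_k^*E_i)
=u^2(\partial_jE_i)U_i(\partial_k^*E_i)+uU_i(\partial_j\partial_k^*E_i).$$
So $\partial_j\partial_k^*E_i$ commutes with $U_i$. By (7), for every $i$ the operator $\partial_s\partial_s^*E_p$ equals $\partial_p\partial_i^*E_i$ (family $T$) or $\partial_i\partial_p^*E_i$ (family $P$). Hence
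$$G=\partial_s\partial_s^*E_p-E_p$$
commutes with every $U_i$.

A partition of degree one is $\alpha$ together with one box of each color. So for matrix entries between degrees $0$ and $1$, $\beta$ is a signed monomial and $\beta\beta^*=1$. These entries of $G$ therefore vanish.

- For the family $P$, the operator $G$ commutes with all multiplications and $G(1)=0$. So $G=0$.
- For the family $T$, the operator $G$ commutes with all $h_n[X_i]^\perp$ and kills degrees $0$ and $1$. Let $F$ be homogeneous of degree at least $2$. By induction on the degree, $GF$ is killed by all $h_n[X_i]^\perp$ with $n>0$. Since $GF$ has positive degree, $GF=0$.

Thus $\beta\beta^*=1$ at every nonzero entry of $E_p$, for every color $s$. Now $\beta$ is a signed sum of distinct monomials, one for each box of color $s$ in the symmetric difference of $\lambda$ and $\mu$. The constant term of $\beta\beta^*$ counts these boxes. So the symmetric difference has exactly one box of each color. Since $|\mu|-|\lambda|=\varepsilon r$, all $r$ of them lie in the larger partition. ∎

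### 2.4. Proof of Theorem 1

Fix $p,s$ and drop these subscripts. Put $E'=\nabla^\varepsilon E\nabla^{-\varepsilon}$.

By Lemma 3, a nonzero entry of $E$ adds (if $\varepsilon=1$) or removes (if $\varepsilon=-1$) exactly one box of color $s$. Call its weight $\chi$. Conjugation by $\nabla^\varepsilon$ multiplies this entry by $-\chi$, conjugation by $\Delta^\varepsilon$ multiplies it by $1-v\chi$, and $\partial$ multiplies it by $\varepsilon\chi$. Hence
$$E'=-\varepsilon\,\partial E,\qquad \Delta^\varepsilon E\Delta^{-\varepsilon}=E+vE'. \tag{8}$$

We claim that both sides of (3) solve
$$\partial R=u\,(\partial E+v\,\partial E')\,R. \tag{9}$$
Conjugation by a diagonal operator commutes with $\partial$. So for the left side of (3), the claim follows by conjugating the first equation of (6) by $\Delta^\varepsilon$.

For the right side, put $V=\nabla^\varepsilon U(uv)\nabla^{-\varepsilon}$. Conjugating (6) gives $\partial V=uv(\partial E')V$. Since $U(uv)$ commutes with $E$, the series $V$ commutes with $E'$, and hence with $\partial E$ by (8). Therefore
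$$\partial(VU)=uv(\partial E')VU+uV(\partial E)U=u(\partial E+v\,\partial E')\,VU.$$

Both sides of (3) have the form $\sum_nu^nR_n$, with $R_0=1$ and $R_n$ of degree $\varepsilon n$. Equation (9) reads $\partial R_n=(\partial E+v\,\partial E')R_{n-1}$. Since $\partial$ is injective in nonzero degree, this determines every $R_n$, and (3) follows.

The proof of (4) is the mirror image. Put $E''=\nabla^{-\varepsilon}E\nabla^\varepsilon$. Lemma 3 gives
$$E''=-\varepsilon\,\partial^*E,\qquad (\Delta^*)^\varepsilon E(\Delta^*)^{-\varepsilon}=E+vE''.$$
In particular, $\nabla^{-\varepsilon}U(uv)\nabla^\varepsilon$ commutes with $\partial^*E$. By the second equation of (6), both sides of (4) solve $\partial^*R=uR(\partial^*E+v\,\partial^*E'')$, so they agree. ∎

## 3. Proof of Proposition 2

This section is independent of Sections 2.2–2.4. As in Macdonald's construction for $r=1$ [M, Chapter VI], we show that the operators are triangular and read off their diagonals.

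For sets $S,S'\subset\mathbb Z$ with finite symmetric difference, write
$$f(S')-f(S)=\sum_{x\in S'\setminus S}f(x)-\sum_{x\in S\setminus S'}f(x).$$
We use the usual convexity test for dominance:

> If $|\mu|=|\lambda|$ and $f(S(\mu))-f(S(\lambda))\ge0$ for all convex $f:\mathbb R\to\mathbb R$, then $\mu\ge\lambda$.

Indeed, take $f(x)=\max(x-c,0)$ with $c=\mu_k-k+1$. Then
$$\sum_{i\le k}(\mu_i-i+1-c)\ \ge\ \sum_i f(\lambda_i-i+1)\ \ge\ \sum_{i\le k}(\lambda_i-i+1-c).$$

### 3.1. One alphabet

In this subsection $Y$ is a single alphabet, $\nu,\rho$ are arbitrary partitions, and $\kappa$ is a monomial in $q,t$. Define
$$\Gamma(x,y)F=\Omega[(x-y)Y]\;F[Y+1/y-\kappa/x],$$
$$L(x,y)=\Bigl(\sum_{k\ge0}(x/y)^k+\sum_{k>0}(\kappa y/x)^k\Bigr)\Gamma(x,y)=\sum_{m,n\in\mathbb Z}L_{m,n}\,x^my^{-n}.$$
The operator $L_{m,n}$ has degree $m-n$.

**Lemma 4.**

(a) *If $s_\rho$ occurs in $L_{m,n}s_\nu$, then for every convex $f$ and every $\theta\in[0,1]$,*
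$$f(S(\rho))-f(S(\nu))\ge f(m+\theta)-f(n+\theta).$$

(b) *The coefficient of $s_\nu$ in $L_{n,n}s_\nu$ is $\kappa^b$, where $b$ is the number of beads of $\nu$ greater than $n$.*

*Proof.* Define $\phi(x)=\sum\phi_mx^m$ and $\psi(y)=\sum\psi_ny^{-n}$ by
$$\phi(x)F=\Omega[xY]\,F[Y-\kappa/x],\qquad \psi(y)F=\Omega[-yY]\,F[Y+1/y].$$
Then $\psi(y)\phi(x)=\Omega[x/y]\,\Gamma$ and $\phi(x)\psi(y)=\Omega[\kappa y/x]\,\Gamma$. This gives two expressions for $L$:
$$L=(x/y)\,\psi\phi+\phi\psi=\psi\phi+(\kappa y/x)\,\phi\psi.$$
With $A_{m,n}=\psi_{n-1}\phi_{m-1}$ and $C_{m,n}=\phi_m\psi_n$, they read
$$L_{m,n}=A_{m,n}+C_{m,n}=A_{m+1,n+1}+\kappa\,C_{m+1,n+1}. \tag{10}$$

*The operator $\psi_n$ removes a bead.* It is the adjoint of Bernstein's operator $s_\rho\mapsto s_{(n,\rho_1,\rho_2,\dots)}$, where the right side is the Jacobi–Trudi determinant [M, I.5, Example 29]. So if $s_\rho$ occurs in $\psi_ns_\nu$, then
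$$n\in S(\nu)\quad\text{and}\quad S(\rho)-1=S(\nu)\setminus\{n\}. \tag{11}$$

*The operator $\phi_m$ produces interlacing beads.* By the Pieri rules for Schur functions, it removes a vertical strip and then adds a horizontal strip. So if $s_\rho$ occurs in $\phi_ms_\nu$, then $\rho_i\ge\nu_i-1$ and $\nu_i\ge\rho_{i+1}$. That is,
$$\rho_1\ge\nu_1-1\ge\rho_2-1\ge\nu_2-2\ge\cdots.$$
The terms come alternately from $S(\rho)$ and $S(\nu)-1$. In the alternating sum they eventually cancel in pairs, leaving $|\rho|-|\nu|=m$.

For convex $f$ and $a_1\ge a_2\ge\dots\ge a_{2k+1}$, Szegő's inequality says that
$$f(a_1)-f(a_2)+\dots+f(a_{2k+1})\ge f(a_1-a_2+\dots+a_{2k+1}).$$
For three terms this is convexity. The general case follows by replacing the first three terms with $a_1-a_2+a_3\ge a_3$. Applied to our sequence, it gives
$$f(S(\rho))-f(S(\nu)-1)\ge f(m). \tag{12}$$

(a) Combine (11) and (12). If $s_\rho$ occurs in $C_{m,n}s_\nu$, then
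$$f(S(\rho))-f(S(\nu))\ge f(m)-f(n).$$
The same bound holds for $A_{m,n}$, by applying (12) and then (11) with the function $f(\,\cdot+1)$. The two expressions in (10) now give (a) for $\theta=0$ and for $\theta=1$. Since $f$ is convex, $f(m+\theta)-f(n+\theta)$ is monotone in $\theta$. So (a) holds on all of $[0,1]$.

(b) Call the coefficient $\ell_n$. By (10), $\ell_n$ and $\ell_{n-1}$ are the diagonal entries at $s_\nu$ of $A_{n,n}+C_{n,n}$ and $A_{n,n}+\kappa C_{n,n}$. Apply (11).

- If $n\notin S(\nu)$, then $C_{n,n}s_\nu=0$. So $\ell_{n-1}=\ell_n$.
- If $n\in S(\nu)$, the diagonal entry of $A_{n,n}$ vanishes, because no partition in its output has a bead at $n$. So $\ell_{n-1}=\kappa\ell_n$.

It remains to see that $\ell_n=1$ for large $n$. The diagonal entry of $\Gamma(x,y)$ is a Laurent polynomial in $x/y$. For large $n$, $\ell_n$ is the sum of its coefficients, which is the diagonal entry of $\Gamma(1,1)$. This operator is the translation $Y\mapsto Y+1-\kappa$, whose diagonal entries are $1$. ∎

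### 3.2. Triangularity in the basis $\mathbf s_\lambda[Y]$

For $N\in\mathbb Z$, put
$$n_j(N)=\Bigl\lfloor\frac{N-\gamma_j}{r}\Bigr\rfloor,\qquad g_N=\prod_j(z_j/z_{j+1})^{n_j(N)}.$$
Under (1), the beads of $\lambda$ greater than $N$ correspond to the beads of the $\lambda^j$ greater than $n_j(N)$.

Passing from $N-1$ to $N$ raises $n_j$ by one for $j\equiv-N$ and leaves the others unchanged. This has two consequences.

- We have $\sum_jn_j(N)=N$ for all $N$, since counting beads gives this for $N\ll0$.
- The monomial $w=g_N/z_{-N}$ does not depend on $N$.

Fix a color $s$ and an integer $N\equiv-s$, so that $g_N=z_sw$. Write $n_j=n_j(N)$.

In the alphabets $Y_j$ we have $-\sum_iz_iX_i=\sum_j(qz_{j+1}-z_j)Y_j$. The shift $Z_i\mapsto Z_i+1/z_i$ becomes $Y_j\mapsto Y_j+1/z_j-t/z_{j+1}$. So $D$ factors over the alphabets. Write $L^{(j)}$ for $L$ acting on $Y_j$, with $\kappa=qt$. Then
$$D(g_N)=\operatorname{CT}\ g_N\prod_jL^{(j)}(qz_{j+1},z_j)
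=\sum_{k\in\mathbb Z^r}\ \prod_j q^{\,n_j+k_{j+1}}L^{(j)}_{n_j+k_{j+1},\;n_j+k_j}. \tag{13}$$
In the entry from $\mathbf s_\lambda[Y]$ to $\mathbf s_\mu[Y]$, only terms with $k_{j+1}-k_j=|\mu^j|-|\lambda^j|$ contribute. Each entry is thus a sum over one integer, which converges $(q,t)$-adically like the coefficients of $K$.

*Triangularity.* Suppose the term indexed by $k$ contributes to this entry. Given a convex $f$, apply Lemma 4(a) in the alphabet $Y_j$ with
$$f_j(x)=f(rx+\gamma_j),\qquad \theta_j=\frac{N-\gamma_j}{r}-n_j\in[0,1).$$
We have $f_j(n_j+i+\theta_j)=f(N+ri)$ for every integer $i$. Summing over $j$ and using (1) gives
$$f(S(\mu))-f(S(\lambda))\ \ge\ \sum_{j\in\mathbb Z/r}\bigl(f(N+rk_{j+1})-f(N+rk_j)\bigr)=0.$$
Hence $\mu\ge\lambda$.

*The diagonal.* If $\mu=\lambda$, all the $k_j$ are equal. By Lemma 4(b), the entry is
$$\sum_{M\equiv N\ (\mathrm{mod}\ r)}q^M(qt)^{b(M)},$$
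where $b(M)$ is the number of beads of $\lambda$ greater than $M$.

The box $(M+b(M),\,b(M))$ is the first box of $\mathbb Z_{\ge0}^2$ outside $\lambda$ on the diagonal $a-b=M$. Its weight $q^M(qt)^{b(M)}$ is $1-qt$ times the total weight of the boxes outside $\lambda$ on that diagonal. The diagonals with $M\equiv N$ are those of color $s$. So the diagonal entry is
$$(1-qt)\bigl(Q_s-B_s(\lambda)\bigr). \tag{14}$$

*The starred operator.* With $\kappa=1/(qt)$, and expanding in $q^{-1},t^{-1}$, we get in the same way
$$D^*(g_N^{-1})=\operatorname{CT}\ g_N^{-1}\prod_jL^{(j)}(z_j,qz_{j+1})
=\sum_{k\in\mathbb Z^r}\ \prod_j q^{-n_j-k_{j+1}}L^{(j)}_{n_j+k_j,\;n_j+k_{j+1}}.$$
The bounds from Lemma 4(a) again telescope to $0$, so this operator is triangular in the same direction. Its diagonal entry is $\sum_{M\equiv N}q^{-M}(qt)^{-b(M)}$, which is the image of (14) under $*$.

### 3.3. Triangularity in the basis $\mathbf s_\lambda[W]$

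This follows by transposition. Let $\tau$ be the ring involution with $q\leftrightarrow t$, $X_i\mapsto X_{-i}$ and $z_i\mapsto z_{-i}$. It fixes $K$ and $K^*$, and the defining substitutions give
$$\tau Z_i=Z_{-i},\qquad \tau Y_{-1-j}=-W_j/t.$$
In particular, $\tau D(g)\tau=D(\tau g)$ and $\tau D^*(g)\tau=D^*(\tau g)$.

Use primes for transposed partitions and for the data attached to the core $\alpha'$. From $S(\lambda')=\{1-x:x\in\mathbb Z\setminus S(\lambda)\}$ and (1), we get
$$(\lambda')^{-1-j}=(\lambda^j)',\qquad \gamma'_{-1-j}=1-r-\gamma_j,\qquad n'_{-1-j}(-N)=-n_j(N).$$
Together with $s_\nu[-A]=(-1)^{|\nu|}s_{\nu'}[A]$, these give
$$\tau\,\mathbf s_{\lambda'}[Y]=(-t)^{-\deg\lambda}\,\mathbf s_\lambda[W],\qquad \tau g'_{-N}=g_N.$$

Apply Section 3.2 to the core $\alpha'$ and the integer $-N$, and conjugate by $\tau$. Transposition reverses dominance. So $D(g_N)$ and $D^*(g_N^{-1})$ send $\mathbf s_\lambda[W]$ into the span of the $\mathbf s_\mu[W]$ with $\mu\le\lambda$. Their diagonal entries are again (14) and its image under $*$, because $\tau B_{-s}(\lambda')=B_s(\lambda)$ and $\tau Q_{-s}=Q_s$.

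### 3.4. Conclusion

The operator $\sum_sD(z_sw)$ is triangular in both bases, with the same diagonal entries. These entries are pairwise distinct, since $\sum_sB_s(\lambda)$ determines $\lambda$. So the operator has an eigenbasis indexed by the partitions with core $\alpha$.

The first space in (2) is spanned by the eigenvectors with index $\mu\ge\lambda$, and the second by those with $\mu\le\lambda$. Their intersection is therefore the line spanned by the eigenvector with index $\lambda$. This is $H_\lambda$, and its coefficient on $\mathbf s_\lambda[Y]$ is nonzero.

Each of $D(z_sw)$ and $D^*(z_s^{-1}w^{-1})$ preserves both spaces in (2), so it has $H_\lambda$ as an eigenvector. The eigenvalue is its diagonal entry, namely (14) or its image under $*$. This proves Proposition 2 and completes the proof of Theorem 1. ∎

## 4. Pieri recursions and tableau formulas

Fix colors $p,s$. Define Pieri coefficients by
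$$e_n[Z_p]\,H_\lambda=\sum_\mu d_{\lambda\mu}H_\mu,\qquad
h_n[X_p]^\perp H_\mu=\sum_\lambda c_{\lambda\mu}H_\lambda,\qquad
e_n[X_p]^\perp H_\mu=\sum_\lambda c'_{\lambda\mu}H_\lambda.$$
Let $B_{\mu/\lambda}$ and $\pi_{\mu/\lambda}$ be the sum and the product of the weights of the boxes of color $s$ in $\mu/\lambda$.

**Corollary 5.** *For every $r\ge1$, these coefficients vanish unless $\lambda\subset_n\mu$. If $\lambda\subset_{k+l}\mu$ and $x$ stands for $c$ or $d$, then*
$$e_k[B_{\mu/\lambda}]\,x_{\lambda\mu}=\sum_{\lambda\subset_k\nu\subset_l\mu}\pi_{\nu/\lambda}\,x_{\lambda\nu}x_{\nu\mu},\qquad
e_l[B_{\mu/\lambda}]\,c'_{\lambda\mu}=\sum_{\lambda\subset_k\nu\subset_l\mu}\pi_{\mu/\nu}\,c'_{\lambda\nu}c'_{\nu\mu}.$$
*In particular, for $\lambda\subset_n\mu$,*
$$x_{\lambda\mu}=\sum_{\lambda=\nu_0\subset_1\nu_1\subset_1\cdots\subset_1\nu_n=\mu}\ \prod_{i=1}^n\frac{B_{\nu_i/\nu_{i-1}}}{B_{\mu/\nu_{i-1}}}\;x_{\nu_{i-1}\nu_i}.$$

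*Proof.* By (6), Lemma 3 and induction on $n$, the coefficient of $u^n$ in $U(u)$ only connects partitions related by $\subset_n$. The same then holds for $U(u)^{-1}$. This gives the vanishing, since
$$P_p(u)^{-1}=\sum_n(-u)^ne_n[Z_p],\qquad T_p(u)^{-1}=\sum_n(-u)^ne_n[X_p]^\perp.$$

For $\lambda\subset_n\mu$, conjugation by $\Delta^\varepsilon$ multiplies the corresponding entry of $U^{\pm1}$ by $\sum_k(-v)^ke_k[B_{\mu/\lambda}]$. Conjugation by $\nabla^\varepsilon$ multiplies it by $(-1)^n\pi_{\mu/\lambda}$. Now compare coefficients:

- for $c$, take $u^{k+l}v^k$ in (3) with $U=T_p$;
- for $d$, take $u^{k+l}v^k$ in the inverse of (3) with $U=P_p$;
- for $c'$, take $u^{k+l}v^l$ in the inverse of (3) with $U=T_p$.

Iterating the case $k=1$ gives the last formula. ∎

For $r>2$ these are the recursions of [RW2]. In the recursion for $d$ as printed there, the indices $k$ and $l$ are interchanged in the prefactor.

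**The dual basis.** The relation for the basis $H_\lambda^\dagger$ of [RW2] follows formally. This basis is the image of $\{H_\lambda\}$ under the involution that inverts $q,t$ and sends $X_i\mapsto-X_{-i}$. The involution conjugates $T_p(u)$ to $T_{-p}(u)^{-1}$. So conjugating (4) by it and inverting gives (3) for $U=T_{-p}$, with $\nabla$ and $\Delta$ replaced by the operators having the same eigenvalues on $H_\lambda^\dagger$.

## References

[BH] F. Bergeron and M. Haiman, *Tableaux formulas for Macdonald polynomials*, Internat. J. Algebra Comput. 23 (2013), 833–852.

[BF] R. Bezrukavnikov and M. Finkelberg, *Wreath Macdonald polynomials and the categorical McKay correspondence*, Camb. J. Math. 2 (2014), 163–190.

[GHT] A. M. Garsia, M. Haiman and G. Tesler, *Explicit plethystic formulas for Macdonald $q,t$-Kostka coefficients*, Sém. Lothar. Combin. 42 (1999), B42m.

[GM] A. Garsia and A. Mellit, *Five-term relation and Macdonald polynomials*, arXiv:1604.08655.

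[H] M. Haiman, *Combinatorics, symmetric functions, and Hilbert schemes*, Current Developments in Mathematics 2002, Int. Press, 2003, 39–111.

[M] I. G. Macdonald, *Symmetric Functions and Hall Polynomials*, 2nd ed., Oxford University Press, 1995.

[OSW] D. Orr, M. Shimozono and J. J. Wen, *Wreath Macdonald operators*, arXiv:2211.03851.

[RW1] M. Romero and J. J. Wen, *Tesler identities for wreath Macdonald polynomials*, arXiv:2505.01732.

[RW2] M. Romero and J. J. Wen, *Five-term relations for wreath Macdonald polynomials and tableau formulas for Pieri coefficients*, arXiv:2505.15606.

[W] J. J. Wen, *Wreath Macdonald polynomials as eigenstates*, arXiv:1904.05015.
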